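\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{\bf Interpolating Dispersionless System\\ Beyond the Gradient Catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We continue localised solutions of the interpolating dispersionless system, and in particular of the dKP equation, through their gradient catastrophe. Compactly supported spectral data with Lipschitz constant less than one give a smooth multivalued solution for all times. This solution is a symmetry reduction of a smooth anti--self--dual conformal structure on $\R^4$, and it breaks exactly where the conformal Killing vector becomes null. The Einstein--Weyl structure on the space of orbits cannot be extended through the breaking points. This answers a question of Dunajski. We also find the breaking time of small solutions.
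\end{abstract}

\section{Introduction}

Many dispersionless integrable equations in 2+1 dimensions describe anti--self--dual (ASD) conformal structures with a symmetry. The space of orbits of the symmetry carries an Einstein--Weyl structure \cite{JT}, and the equation is the Einstein--Weyl condition in suitable coordinates \cite{DMT,DFK}. This correspondence is local, and it assumes that the symmetry is not null. The solutions, on the other hand, tend to break in finite time, and the correspondence does not say what becomes of the geometry when they do.

The interpolating system of Dunajski \cite{D08} is
\begin{equation}\label{sys}
u_y+w_x=0,\qquad u_t+w_y-c(uw_x-wu_x)+buu_x=0 .
\end{equation}
It contains the dispersionless Kadomtsev--Petviashvili (dKP) equation ($c=0$) and the hyper--CR equation ($b=0$). We take $b\neq0$, and rescale $(u,w,c)$ so that $b=1$. The main result of \cite{D08} is that ASD Ricci--flat metrics of signature $(2,2)$, with a non--null conformal Killing vector $K=\p_\phi$ whose self--dual derivative is null, have the local form
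\begin{equation}\label{metric}
g=e^{c\phi}\big(Vh-V^{-1}(\d\phi+A)^2\big),\quad V=\tfrac12u_x,\quad
A=-\tfrac12u_x\d y+\big(\tfrac c2uu_x-u_y\big)\d t ,
\end{equation}
where $(u,w)$ solves (\ref{sys}) and
\begin{equation}\label{h}
h=(\d y-cu\,\d t)^2-4\big(\d x-(cw+u)\d t\big)\d t
\end{equation}
represents the Einstein--Weyl structure. Formula (\ref{metric}) requires $u_x$ to be finite and non--zero. A localised wave has points with $u_x=0$ at all times, and $u_x$ becomes infinite when the wave breaks. It was asked in \cite{D08} whether this gradient catastrophe is only a failure of coordinates on a regular conformal structure. We shall show that it is in four dimensions, and that it is not in three.

The breaking of localised dKP waves was analysed by Manakov and Santini \cite{MS} using a nonlinear Riemann--Hilbert problem, whose solvability they assumed. Bogdanov \cite{Bo} identified the spectral data which correspond to (\ref{sys}). Grinevich, Santini and Wu \cite{GSW} made the method rigorous for $b=0$, where small solutions do not break. Grava, Klein and Eggers \cite{GKE} followed dKP solutions numerically for some time after breaking. Alinhac \cite{Al} described small solutions of a related quasilinear wave equation rigorously up to their first singularity. Our results hold for all times.

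We present the spectral data as a real surface in $\C^2$, as LeBrun and Mason do \cite{LM1,LM2,Ma}. Let $(P,Q)$ be coordinates on $\C^2$. Call a smooth, compactly supported map $f=(f_1,f_2):\R^2\to\R^2$ {\em admissible} if
\begin{equation}\label{adm}
k:=\sup\|Df\|<1,\qquad \mathrm{Im}\big(e^{-cP}\d Q\wedge\d P\big)=0\ \ \mbox{on}\ \ \Lambda:=\{z+if(z):z\in\R^2\}.
\end{equation}
Here $\|Df\|$ is the Euclidean operator norm, and the second condition is the real form of that in \cite{Bo}. Every small compactly supported function of two variables generates admissible data (Section \ref{discs}). A {\em generalised solution} is a three--dimensional submanifold of the $(x,y,t,u,w)$ space which satisfies (\ref{sys}), written in terms of differential forms, but need not be a graph (Section \ref{lax}).

\begin{theorem}\label{T1}
Any admissible $f\neq0$ determines smooth functions $u,w$ of $(\xi,y,t)\in\R^3$ which, together with $x=\xi+2tu$, define a generalised solution $N\cong\R^3$. It has the following properties.
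\begin{enumerate}
\item[(i)] The sum $|u|+|w|+|u_\xi|$ is at most $C(1+|t|)^{-1/2}$, and tends to zero as $|\xi|+|y|\to\infty$, locally uniformly in $t$.
\item[(ii)] There is a smooth function $G$ on $\R^3$ such that, for all $t>0$,
\begin{equation}\label{asym}
u=\frac1{\sqrt t}\,G\Big(x-2tu-\frac{y^2}{4t},\,-\frac y{2t},\,\frac1{\sqrt t}\Big).
\end{equation}
\item[(iii)] The breaking set $\B=\{x_\xi=0\}\subset N$ contains points at all sufficiently large times, and there is a first positive time $T$ at which it contains a point. For $0\le t<T$ the solution is smooth and single--valued in $(x,y,t)$.
\end{enumerate}
\end{theorem}

The variable $\xi$ and the leading term of (\ref{asym}) are due to Manakov and Santini \cite{MS}. For data of size $\epsilon$ we shall also prove that $T=(2M\epsilon)^{-2}(1+O(\epsilon))$, with an explicit constant $M$ which does not depend on $c$.

\begin{theorem}\label{T2}
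Let $N$ be as in Theorem \ref{T1}.
\begin{enumerate}
\item[(i)] The Ricci--flat metric (\ref{metric}) extends to a smooth non--degenerate metric near $\B\times\R$, and $K$ is null on $\B\times\R$.
\item[(ii)] The whole of $N\times\R\cong\R^4$ carries a smooth ASD conformal structure invariant under $K=\p_\phi$. The vector $K$ is null exactly on $\B\times\R$. Elsewhere the quotient by $K$ is the Einstein--Weyl structure of the solution.
\item[(iii)] If $c=0$, the conformal structure in (ii) contains a Ricci--flat metric on each of the half--spaces $t>0$ and $t<0$.
\end{enumerate}
\end{theorem}

The last result concerns arbitrary solutions.

\begin{theorem}\label{T3}
Let $(u,w)$ be a smooth solution of (\ref{sys}) near a bounded half--open segment $\gamma$ of an $x$--line, and let $u_x$ be unbounded on $\gamma$. Then $\gamma$ is a null geodesic of $h$. No smooth conformal embedding of a neighbourhood of $\gamma$ into a Lorentzian three--manifold with a $C^3$ metric gives $\gamma$ its missing endpoint.
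\end{theorem}

Theorem \ref{T3} applies to every $\xi$--line of $N$ as it runs into $\B$. The outcome is summarised in the table.
\begin{center}
\begin{tabular}{l|c|c|}
&$u_x=0$&$u_x=\infty$\\
\hline Einstein--Weyl structure (\ref{h})&regular&singular\\
\hline Ricci--flat metric (\ref{metric})&undefined&regular, $K$ null\\
\hline ASD structure of Theorem \ref{T2}(ii)&regular&regular, $K$ null\\
\hline
\end{tabular}
\end{center}

Theorems \ref{T1} and \ref{T2} start from spectral data. We do not solve the direct scattering problem, and do not claim that all small Cauchy data arise from an admissible $f$. Some restriction on the data should be expected, since for the initial conditions used in \cite{GKE} the function $x-2tu$ was found to stop being a coordinate.

In the next Section we define generalised solutions. Theorem \ref{T1} is proved in Sections \ref{discs} and \ref{breaking}, Theorem \ref{T2} in Section \ref{asd}, and Theorem \ref{T3} in Section \ref{ew}. The Riemann--Hilbert problem is solved in the Appendix.

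\section{Lax pair and generalised solutions}\label{lax}

We use the two--form version of the Lax pair \cite{Kr,D08}, and the notion of a generalised solution from the theory of Monge--Amp\`ere equations \cite{KLR}. Let $N$ be a three--dimensional submanifold of the $(x,y,t,u,w)$ space. On $N\times\R$, where $\lambda$ is the coordinate on $\R$, set
\begin{equation}\label{Omega}
\Omega=\theta\wedge\d\lambda+\beta,\qquad
\theta=\theta_0+\lambda\theta_1+\lambda^2\theta_2,\qquad
\beta=\d u\wedge\d y+(\lambda\,\d u-\d w)\wedge\d t,
\end{equation}
where
\[
\theta_0=\d x+cu\,\d y-(cw+u)\d t,\qquad\theta_1=\d y+cu\,\d t,\qquad\theta_2=\d t .
\]
Direct computation gives three identities:
\begin{equation}\label{ids}
\d(e^{-c\lambda}\Omega)=0,\qquad h=\theta_1^2-4\theta_0\theta_2,\qquad
\theta_0\wedge\theta_1\wedge\theta_2=\d x\wedge\d y\wedge\d t .
\end{equation}
We call $N$ a generalised solution if $\Omega\wedge\Omega=0$. Equivalently, the three--form
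\begin{align*}
\theta\wedge\beta={}&\lambda(\d x\wedge\d u-\d y\wedge\d w)\wedge\d t+\d x\wedge\d u\wedge\d y-\d x\wedge\d w\wedge\d t\\
&-cu\,\d y\wedge\d w\wedge\d t-(cw+u)\,\d u\wedge\d y\wedge\d t
\end{align*}
vanishes on $N$ for all $\lambda$. Two choices of local coordinates will be needed.
\begin{itemize}
\item {\bf Coordinates $(x,y,t)$.} The condition $\theta\wedge\beta=0$ is the system (\ref{sys}). The kernel of $\Omega$ is spanned by the Lax pair of \cite{D08}. Its integral surfaces project to the totally geodesic null surfaces of the Einstein--Weyl structure.
\item {\bf Coordinates $(u,y,t)$.} Now $x$ and $w$ are the unknowns, and
\begin{equation}\label{hod}
w_u=x_y,\qquad x_t+x_y^2-x_uw_y+c(ux_y-w)=u .
\end{equation}
The potential form of these equations occurs as an intermediate step in the Appendix of \cite{D08}. They remain regular at $x_u=0$, where $u_x$ is infinite.
\end{itemize}

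\section{Holomorphic discs}\label{discs}

We first show how to produce admissible data. Given a real function $\psi(r,q)\in C_c^\infty(\R^2)$, consider the surface
\begin{equation}\label{gen}
P=r-c^{-1}\log(1-ic\epsilon\psi_q),\qquad Q=q+i\epsilon(c\psi-\psi_r),
\end{equation}
where $P=r+i\epsilon\psi_q$ if $c=0$. For $c\neq0$ we have
\[
c\,e^{-cP}\d Q\wedge\d P=\d(e^{-cP}\d Q),\qquad
\mathrm{Im}(e^{-cP}\d Q)=-\epsilon\,\d(e^{-cr}\psi_r).
\]
So the second condition in (\ref{adm}) holds, and it holds for $c=0$ by continuity. For small $\epsilon$ the surface is the graph of an admissible map, supported in the support of $\psi$, and
\begin{equation}\label{feps}
f=\epsilon(\psi_q,\,c\psi-\psi_r)+O(\epsilon^2)\quad\mbox{in }C^2 .
\end{equation}

Now let $f$ be any admissible map. We look for holomorphic maps from the upper half $\lambda$--plane to $\C^2$ which send the real axis into $\Lambda$. This is the real form of the Riemann--Hilbert problem of \cite{MS}. Let
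\[
\HH F(\lambda)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{F(s)}{s-\lambda}\,\d s
\]
be the Hilbert transform, and let $\|\cdot\|$ denote the $L^2(\R)$ norm. The operator $\HH$ preserves this norm, commutes with translations and positive dilations, and exchanges even and odd functions. The following Lemma is proved in the Appendix.

\begin{lemma}\label{L}
Let $z_0(\lambda)=(\nu+\delta\lambda,\ \xi+y\lambda+t\lambda^2)$, where the five parameters are real and $(\delta,t)\neq(0,0)$. The equation
\begin{equation}\label{RH}
z=z_0+\HH(f\circ z)
\end{equation}
has exactly one solution $z:\R\to\R^2$ with $\eta:=z-z_0\in L^2$. For every $m$, the function $\eta$ depends smoothly on the parameters as an element of the Sobolev space $H^m$. The support of $f\circ z$ lies in a compact interval, which can be chosen locally independent of the parameters.
\end{lemma}

Define
\begin{equation}\label{PQ}
(P,Q)=z_0(\lambda)+\frac1\pi\int\frac{f(z(s))}{s-\lambda}\,\d s,\qquad\mathrm{Im}\,\lambda>0 .
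\end{equation}
This map is smooth up to the real axis, where it takes the values $z+if(z)\in\Lambda$. It is holomorphic for large $|\lambda|$, with a convergent Laurent series.

Take $\nu=0$ and $\delta=1$, so that $(\xi,y,t)\in\R^3$ is unrestricted, and put
\begin{equation}\label{uw}
u=\frac1\pi\int f_1(z)\,\d\lambda,\qquad
w=-\frac1\pi\int\lambda f_1(z)\,\d\lambda-\frac c2u^2,\qquad x=\xi+2tu .
\end{equation}
These functions are smooth. They embed $\R^3$ in the $(x,y,t,u,w)$ space, because $\xi=x-2tu$. The expansions at infinity are
\begin{gather*}
P=\lambda-\frac u\lambda+\frac{w+cu^2/2}{\lambda^2}+O(\lambda^{-3}),\qquad
Q=x+yP+tP^2+O(\lambda^{-1}),\\
e^{c(\lambda-P)}=1+\frac{cu}\lambda-\frac{cw}{\lambda^2}+O(\lambda^{-3}).
\end{gather*}
Multiplying them out we find
\begin{align}
e^{c(\lambda-P)}\d Q\wedge\d P&=e^{c(\lambda-P)}(\d x+P\d y+P^2\d t)\wedge\d P+O(\lambda^{-1})\nonumber\\
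&=\Omega+O(\lambda^{-1}).\label{liou}
\end{align}
The components of the left hand side are holomorphic in the upper half--plane, and by (\ref{adm}) they are real on the real axis. They extend to entire functions by reflection. The Liouville theorem then shows that the remainder in the last line vanishes. Thus $\Omega$ is a multiple of $\d Q\wedge\d P$, so $\Omega\wedge\Omega=0$ and (\ref{uw}) is a generalised solution.

To prove Theorem \ref{T1}(i), let $f$ be supported in the disc $|z|\le R$. Let $\mu$ be the measure of the set $\{\lambda:|z_0(\lambda)|\le R+1\}$, and let $E$ be the union of this set with $\{|\eta|\ge1\}$. Both $z$ and $z_0$ avoid the support of $f$ outside $E$. Equation (\ref{RH}) gives $\|\eta\|\le\|f(z_0)\|+k\|\eta\|$. Its derivative
\[
\eta_\xi=\HH\big(Df(z)((0,1)+\eta_\xi)\big)
\]
gives $\|\eta_\xi\|\le k|E|^{1/2}+k\|\eta_\xi\|$. Therefore
\begin{equation}\label{est}
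\|\eta\|\le\frac{\sup|f|}{1-k}\,\mu^{1/2},\qquad
|E|\le\mu+\|\eta\|^2\le C\mu,\qquad
\|\eta_\xi\|\le\frac k{1-k}|E|^{1/2}.
\end{equation}
Since $|\lambda|\le R+|\eta|$ on the support of $f\circ z$, the Cauchy--Schwarz inequality yields
\[
|u|+|w|+|u_\xi|\le C\mu .
\]
On the set measured by $\mu$, both $|\lambda|$ and $|\xi+y\lambda+t\lambda^2|$ are at most $R+1$. The first condition bounds $\mu$, and the second gives $\mu\le C|t|^{-1/2}$. For bounded $t$ the two together give $|\xi+y\lambda|\le C$. The set is then empty unless $|\xi|\le C(1+|y|)$, and its measure is at most $C/|y|$. This proves (i).

\section{Wave breaking}\label{breaking}

For $t>0$ introduce
\[
\delta=t^{-1/2},\qquad\nu=-\frac y{2t},\qquad\sigma=\xi-\frac{y^2}{4t},\qquad\lambda=\nu+\delta s .
\]
The curve $z_0$ becomes $(\nu+\delta s,\ \sigma+s^2)$, and (\ref{RH}) keeps its form. Lemma \ref{L} applies to this curve for all real $(\sigma,\nu,\delta)$, including $\delta=0$. Hence
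\[
G(\sigma,\nu,\delta)=\frac1\pi\int f_1(z(s))\,\d s
\]
is smooth on $\R^3$. For $\delta>0$ we have $u=\delta G$, which is (\ref{asym}).

We claim that $G_0:=G(\cdot,\cdot,0)$ does not vanish identically. Suppose that it does. Then at $\delta=0$ the functions (\ref{PQ}) satisfy $P=\nu+O(s^{-2})$ and $Q=\sigma+s^2+O(s^{-1})$. The reflection argument used for (\ref{liou}) now gives
\[
e^{c(\nu-P)}\d Q\wedge\d P=\d(\sigma+s^2)\wedge\d\nu .
\]
So for real $s$ both $P$ and $Q$ are constant on each parabola along which $\nu$ and $\sigma+s^2$ are constant. Such a parabola joins $(\sigma,\nu,s)$ to $(\sigma,\nu,-s)$. It follows that $\eta$ and $f\circ z$ are even in $s$. But then $\eta=\HH(f\circ z)$ is also odd, so $\eta=0$ and $f\circ z_0=0$. The curves $z_0$ cover the plane, so $f=0$, which is a contradiction.

The bounds (\ref{est}) also hold at $\delta=0$, and show that $G_0\to0$ as $\sigma\to\pm\infty$. Therefore $\p_\sigma G_0<0$ at some point $(\sigma,\nu)$. At this point
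\[
x_\xi=1+2\sqrt t\,G_\sigma(\sigma,\nu,t^{-1/2})
\]
is negative for all large $t$. By Theorem \ref{T1}(i), $x_\xi=1+2tu_\xi$ tends to $1$ at spatial infinity, so it has a zero at each such time. For the same reason $\B$ is compact over bounded time intervals. It does not meet $t=0$, so the first time $T>0$ exists. For $0\le t<T$ we have $x_\xi>0$ with $x-\xi$ bounded, so $\xi\mapsto x$ is a diffeomorphism of the line. This completes the proof of Theorem \ref{T1}.

We now compute $T$ for the data (\ref{gen}), with $\psi\neq0$ and $\epsilon>0$ small. Set
\[
\Gamma(\sigma,\nu)=\frac1\pi\int\psi_q(\nu,\sigma+s^2)\,\d s,\qquad M=\sup(-\Gamma_\sigma).
\]
The function $\Gamma$ is an Abel transform of $\psi_q$, so it is not identically zero. It tends to zero as $\sigma\to\pm\infty$, and hence $M>0$. By (\ref{feps}) and (\ref{est}), both $\|\eta\|$ and $\|\eta_\xi\|$ are $O(\epsilon\mu^{1/2})$. Differentiating (\ref{uw}) therefore gives
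\[
u_\xi=\frac\epsilon\pi\int\psi_{qq}(z_0)\,\d\lambda+O(\epsilon^2\mu)
=\frac{\epsilon\delta}\pi\int\psi_{qq}(\nu+\delta s,\sigma+s^2)\,\d s+O(\epsilon^2\delta).
\]
Replacing $\nu+\delta s$ by $\nu$ changes the last integral by at most
\[
C\delta\int_{|\sigma+s^2|\le R}|s|\,\d s\le2CR\,\delta .
\]
Thus, uniformly in $(\sigma,\nu)$ and $t>0$,
\[
x_\xi=1+2\epsilon\sqrt t\,\Gamma_\sigma(\sigma,\nu)+O(\epsilon+\epsilon^2\sqrt t).
\]
The infimum of $x_\xi$ over the plane is zero at $t=T$, so
\begin{equation}\label{life}
T=\frac{1+O(\epsilon)}{4M^2\epsilon^2}.
\end{equation}
This has the same form as Alinhac's formula \cite{Al}, but needs no non--degeneracy assumption on the supremum.

\section{Regular anti--self--dual structures}\label{asd}

We shall use the following standard facts. Let $\Sigma(\lambda)=\Sigma_0+\lambda\Sigma_1+\lambda^2\Sigma_2$ be two--forms on a four--manifold, with $\Sigma(\lambda)\wedge\Sigma(\lambda)=0$ for all $\lambda$ and $\Sigma_1\wedge\Sigma_1\neq0$. Locally there is a coframe such that
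\[
\Sigma(\lambda)=(e^1+\lambda e^2)\wedge(e^3+\lambda e^4).
\]
The metric $g_\Sigma=e^1e^4-e^2e^3$ has signature $(2,2)$ and does not depend on the choice of this coframe. The $\Sigma_i$ span its self--dual two--forms, and the kernels of the $\Sigma(\lambda)$ are its $\alpha$--planes. The metric is ASD if each of these planes is tangent to an $\alpha$--surface, that is, a surface whose tangent planes are all $\alpha$--planes \cite{Pe}. It is ASD and Ricci--flat if the $\Sigma_i$ are closed \cite{Pl}.

Let $N$ be any generalised solution, and let $a(t)$ be a smooth function. On $N\times\R$, with coordinate $\phi$ on $\R$, define
\begin{equation}\label{Sigma}
\Sigma(\lambda)=\theta\wedge(\d\phi+\lambda a'\d t)-a\beta .
\end{equation}
This is quadratic in $\lambda$, because $\theta_2=\d t$. The equation $\theta\wedge\beta=0$ gives $\Sigma(\lambda)\wedge\Sigma(\lambda)=0$. Moreover
\[
\Sigma_1\wedge\Sigma_1=-2(a'\d x-a\,\d u)\wedge\d y\wedge\d t\wedge\d\phi .
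\]
So $g_\Sigma$ is a smooth metric over the open set where
\begin{equation}\label{nd}
(a'\d x-a\,\d u)\wedge\d y\wedge\d t\neq0 ,
\end{equation}
and we restrict to this set.

To see that $g_\Sigma$ is ASD, regard $\lambda$ as a fifth coordinate and consider
\[
\Xi=\Omega\wedge\d(\phi+a\lambda)=-\Sigma(\lambda)\wedge\d\lambda+\beta\wedge(\d\phi+\lambda a'\d t).
\]
This three--form is simple and nowhere zero, and $e^{-c\lambda}\Xi$ is closed by (\ref{ids}). Its kernel is therefore an integrable distribution of rank two. The second expression for $\Xi$ shows that the kernel does not contain $\p_\lambda$, and that it projects onto the kernel of $\Sigma(\lambda)$. The leaves project to the required $\alpha$--surfaces.

The vector $K=\p_\phi$ preserves $\Sigma$, and its contraction with $\Sigma(\lambda)$ is $-\theta$. Computing the discriminant of this quadratic in $\lambda$ in the coframe $e^i$, and using (\ref{ids}), we obtain
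\begin{equation}\label{quot}
h=4\big(K^\flat\otimes K^\flat-g_\Sigma(K,K)\,g_\Sigma\big),\qquad K^\flat=g_\Sigma(K,\cdot).
\end{equation}
The right hand side has rank three if $K$ is non--null, and rank at most one otherwise. By (\ref{ids}), $h$ has rank three exactly where $\d x\wedge\d y\wedge\d t\neq0$. So $K$ is null exactly on the breaking set, and elsewhere $[h]$ is the quotient conformal structure.

The quotient also has the right Weyl connection. The projections of the $\alpha$--surfaces are totally geodesic for the Jones--Tod connection \cite{JT}. They are also the null surfaces of the Lax pair, since $\ker\Xi\subset\ker\Omega$. Two Weyl connections for $[h]$ differ by a one--form, and can share a totally geodesic null surface only if this one--form annihilates its null normal. These normals span the tangent space, so the two connections agree.

Away from the breaking set, (\ref{Sigma}) is the Jones--Tod lift with a monopole proportional to $a'-au_x$. Lifts of the dKP structure by general monopoles were studied in \cite{DMT,D02}. The regularity of the lift at the breaking set depends on the choice of $a$.

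\begin{itemize}
\item {\bf The Ricci--flat metric.} Take $a=1$. Condition (\ref{nd}) says that $(u,y,t)$ are local coordinates. Equations (\ref{hod}) show that $\Sigma(\lambda)$ factorises with
\[
e^1=\d y-x_u\d\phi-x_y\d t,\quad e^2=\d t,\quad
e^3=\d u+(x_y+cu)\d\phi+w_y\d t,\quad e^4=\d\phi .
\]
For constant $\zeta$, the form $e^{c\phi}\Sigma(\zeta-\phi)$ is a constant multiple of the pull--back of $e^{-c\lambda}\Omega$ by $\lambda=\zeta-\phi$, so it is closed. A shift of $\lambda$ does not change $g_\Sigma$. Hence
\begin{equation}\label{smooth}
g=2e^{c\phi}\big(\d y\,\d\phi-\d u\,\d t-x_u\d\phi^2-(2x_y+cu)\d\phi\,\d t-w_y\d t^2\big)
\end{equation}
is ASD and Ricci--flat, whether or not $x_u$ vanishes, and $g(K,K)=-2e^{c\phi}x_u$.

Where $x_u\neq0$ we have $u_x=1/x_u$ and $u_y=-x_y/x_u$. Equations (\ref{hod}) also give
\[
h=\big(\d y-(2x_y+cu)\d t\big)^2-4x_u(\d u+w_y\d t)\d t .
\]
Substituting these into (\ref{metric}) yields (\ref{smooth}). For the solutions of Theorem \ref{T1} we have $u_\xi=-1/(2t)\neq0$ on $\B$. So $(u,y,t)$ are coordinates near every point of $\B$, and Theorem \ref{T2}(i) follows.

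\item {\bf A global structure.} For the solutions of Theorem \ref{T1}, condition (\ref{nd}) reads
\[
a'+(2ta'-a)u_\xi\neq0 .
\]
Since $u_\xi$ is bounded, we can choose $\tau>0$ with $\tau\sup|u_\xi|\le1$. Take
\[
a(t)=\frac t{(\tau^2+t^2)^{1/4}} .
\]
Then
\[
a'=\frac{\tau^2+t^2/2}{(\tau^2+t^2)^{5/4}}>0,\qquad
\Big|2t-\frac a{a'}\Big|=\frac{|t|\,\tau^2}{\tau^2+t^2/2}\le\frac\tau{\sqrt2}.
\]
So (\ref{nd}) holds everywhere, and $g_\Sigma$ is a smooth ASD metric on $\R^4$. This proves Theorem \ref{T2}(ii).

\item {\bf The dKP equation.} Keep the last choice of $a$, and let $c=0$, so that $\Omega$ is closed. For $t\neq0$ we have $a\neq0$, and the pull--back of $\Omega$ by $\lambda=(\zeta-\phi)/a$ is
\[
-a^{-1}\Sigma\big((\zeta-\phi)/a\big).
\]
This is closed and quadratic in $\zeta$, and its coefficients span the same bundle as the $\Sigma_i$. It therefore defines a Ricci--flat metric conformal to $g_\Sigma$. This proves Theorem \ref{T2}(iii).
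\end{itemize}

\section{Singular Einstein--Weyl structure}\label{ew}

We now prove Theorem \ref{T3}. The vector fields
\[
\ell=\p_x,\qquad m=\p_y,\qquad n=-\tfrac12\big(\p_t+cu\,\p_y+(cw+u)\p_x\big)
\]
satisfy $h(\ell,n)=h(m,m)=1$, and all their other inner products vanish. The Koszul formula for the Levi--Civita connection of $h$ gives
\[
\nabla_\ell\ell=0,\quad
\nabla_\ell m=\nabla_m\ell=\tfrac c4u_x\ell,\quad
\nabla_mm=\tfrac c2u_y\ell,\quad
\nabla_n\ell=\tfrac c4u_xm+\tfrac12(cw+u)_x\ell .
\]
In particular $\gamma$ is a null geodesic with affine parameter $x$. The Schouten tensor $S=\mathrm{Ric}-\frac14\mathrm{Scal}\cdot h$ satisfies
\[
S(\ell,\ell)=0,\qquad S(\ell,m)=\tfrac c4u_{xx},\qquad\mbox{and}\quad S(m,m)=-\tfrac14u_{xx}\ \mbox{ if }c=0 .
\]
In three dimensions the Cotton tensor
\[
C(X,Y,Z)=(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z)
\]
is conformally invariant. The formulae above give
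\begin{equation}\label{cotton}
C(\ell,m,\ell)=\tfrac c4u_{xxx},\qquad\mbox{and}\quad C(\ell,m,m)=-\tfrac14u_{xxx}\ \mbox{ if }c=0 .
\end{equation}

Suppose that an embedding as in Theorem \ref{T3} exists. Let $\hat h$ be the metric of the larger manifold, so that $\hat h=\rho^2h$ near $\gamma$. The curve $\gamma$ is a null geodesic of $\hat h$, with affine parameter $s$ given by $\d s=\rho^2\d x$ and with tangent $\hat\ell=\rho^{-2}\ell$. A geodesic which converges to a point reaches that point at a finite value of its affine parameter, and continues through it. So $\gamma$ extends to a geodesic of $\hat h$ on a compact interval of $s$.

The conformal transformation law of the Ricci tensor, together with $\mathrm{Ric}(\ell,\ell)=0$, gives
\[
\frac{\d^2\rho}{\d s^2}+\widehat{\mathrm{Ric}}(\hat\ell,\hat\ell)\,\rho=0 .
\]
This is a linear equation whose coefficient is continuous on the compact interval. Hence $\rho$ is bounded on $\gamma$.

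The vector $\rho^{-1}m$ has unit length for $\hat h$ and is orthogonal to $\hat\ell$. Therefore $m=\rho(\hat m+\kappa\hat\ell)$, where $\hat m$ is an $\hat h$--parallel unit vector along $\gamma$ and $\kappa$ is some function. We have no control of $\kappa$, but it drops out of the components (\ref{cotton}). Indeed $C$ is skew in its first two arguments, so
\[
C(\ell,m,\ell)=\rho^5\,C(\hat\ell,\hat m,\hat\ell).
\]
If $c=0$ this component vanishes, and consequently
\[
C(\ell,m,m)=\rho^4\,C(\hat\ell,\hat m,\hat m).
\]
The Cotton tensor of $\hat h$ is continuous, so the right hand sides are bounded. By (\ref{cotton}), $u_{xxx}$ is bounded on $\gamma$ for either $c\neq0$ or $c=0$. Integrating twice over a bounded interval shows that $u_x$ is bounded, which is a contradiction. This proves Theorem \ref{T3}.

For the solutions of Theorem \ref{T1}, the derivative $u_x=u_\xi/x_\xi$ is unbounded along any $\xi$--line as it approaches $\B$, while $x$ has a finite limit. So Theorem \ref{T3} applies, and in particular it applies at the first breaking time.

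It is essential that $u_x$ blows up along an $x$--line. For example, the non--localised dKP solution $u=x/t$, $w=0$ has $u_x\to\infty$ as $t\to0$. Its metric is $h=\d y^2-2\,\d u\,\d(t^2)$, which is flat and extends in the coordinates $(u,y,t^2)$.

\section*{Appendix. Solution of the Riemann--Hilbert problem}

We prove Lemma \ref{L}. A nonlinear integral equation of this kind was used for $b=0$ in \cite{GSW}. What matters here is that the contraction constant in $L^2$ does not depend on the parameters. Below, the constants $C$ are locally uniform in the parameters. Since $(\delta,t)\neq(0,0)$, we have
\[
|\lambda|+|z_0'(\lambda)|\le C(1+|z_0(\lambda)|).
\]

{\em Existence and uniqueness.} The function $f\circ z_0$ has compact support, and $f$ is Lipschitz with constant $k$. So $\eta\mapsto\HH f(z_0+\eta)$ is a contraction of $L^2(\R,\R^2)$ with constant $k<1$, and it has a unique fixed point $\eta$.

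{\em Regularity.} Consider the iterates $\eta_0=0$, $\eta_{j+1}=\HH f(z_0+\eta_j)$, which converge to $\eta$ in $L^2$. By induction each $f(z_0+\eta_j)$ is smooth with compact support, so each $\eta_j$ lies in every $H^m$. We shall bound their norms independently of $j$.

The set on which $|z_0+\eta_j|\le R$ is contained in $\{|z_0|\le R+1\}\cup\{|\eta_j|\ge1\}$, so its measure is at most $C$. On this set $|z_0'|\le C(1+|\eta_j|)$. Therefore
\[
\|\eta_{j+1}'\|\le k\|\eta_j'\|+C .
\]
The iterates are thus bounded in $H^1$, and hence uniformly bounded. It follows that all the functions $f(z_0+\eta_j)$ are supported in one compact interval.

Differentiating twice, and using $\|F\|_{L^4}^2\le C\|F\|^{3/2}\|F'\|^{1/2}$, we find
\[
\|\eta_{j+1}''\|\le k\|\eta_j''\|+C\big(1+\|\eta_j'\|_{L^4}^2\big)
\le k\|\eta_j''\|+C\big(1+\|\eta_j''\|^{1/2}\big).
\]
So the iterates are bounded in $H^2$.

Let $m\ge3$, and assume that they are bounded in $H^{m-1}$, and hence in $C^{m-2}$. Apart from $Df(z_0+\eta_j)\eta_j^{(m)}$, each term in the $m$th derivative of $f(z_0+\eta_j)$ contains at most one derivative of $\eta_j$ of order $m-1$, and none of higher order. So
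\[
\|\eta_{j+1}^{(m)}\|\le k\|\eta_j^{(m)}\|+C_m ,
\]
and the iterates are bounded in $H^m$. We conclude that $\eta$ lies in every $H^m$, and that $f\circ z$ has the stated support.

{\em Dependence on parameters.} Fix $m\ge1$. The expression $\eta-\HH f(z_0+\eta)$ is a smooth $H^m$--valued function of $\eta\in H^m$ and of the parameters, because locally $f(z_0+\eta)$ is supported in a fixed interval. At the solution, its derivative with respect to $\eta$ is $v\mapsto v-\HH(Wv)$. Here $W=Df(z)$ is a smooth, compactly supported matrix function of pointwise norm at most $k$.

Choose $k'$ with $k<k'<1$. The Leibniz rule and interpolation give
\[
\|(Wv)^{(m)}\|\le k'\|v^{(m)}\|+C\|v\| .
\]
So for small $\varepsilon>0$ the map $v\mapsto\HH(Wv)$ is a contraction in the norm $\|v\|+\varepsilon\|v^{(m)}\|$, which is equivalent to the $H^m$ norm. The derivative is therefore invertible on $H^m$. The implicit function theorem, together with uniqueness in $L^2$, gives smooth dependence on the parameters. \qed

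\end{document}
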